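# A Short Proof of the Dichotomy for Weighted Voter Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faliszewski, Hemaspaandra, and Hemaspaandra proved that constructive control by adding or deleting weighted voters is NP-complete for every scoring vector with at least three distinct entries, and is in P for every other scoring vector. We give a short proof of the full theorem. Both hardness results follow from one score identity for the cyclic rotations of a ranking. The only outside result used is the NP-completeness of ordinary Partition.

## 1. The theorem

Fix a *scoring vector* $\alpha=(\alpha_1,\dots,\alpha_m)$ of integers with $\alpha_1\ge\dots\ge\alpha_m\ge0$. An election has $m$ candidates. Each voter has a ranking of the candidates and a positive integer weight, written in binary. A voter of weight $w$ gives $w\alpha_j$ points to the candidate in position $j$. All candidates with the highest total score *win*.

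In each of the following problems, the input contains a collection $V$ of registered voters, a candidate $p$, and an integer $k\ge0$.

- **Adding voters (WCCAV).** Given also a collection $W$ of unregistered voters, can we make $p$ win by adding at most $k$ voters of $W$ to $V$?
- **Deleting voters (WCCDV).** Can we make $p$ win by deleting at most $k$ voters from $V$?

The limit $k$ counts voters, not weight.

**Theorem** (Faliszewski, Hemaspaandra, and Hemaspaandra [1, Corollary 3.4]). *If $\alpha$ has at least three distinct entries, then WCCAV and WCCDV are NP-complete. Otherwise both are in P.*

## 2. Previous work and what is new

Weighted control was studied earlier by Russell [2] and Lin [3], and the dichotomy is due to [1]. Later papers [4, 5] cite it, and I know of no other proof of its hardness half. Bredereck et al. [6] strengthened the easy half to fixed-parameter tractability in $m$, using mixed integer programming. Theorem numbers and comparisons here refer to the arXiv version of [1]. I have not compared against the text of the journal version.

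The substance of the theorem is its hardness half [1, Theorem 3.3]. That proof shifts $\alpha$ so that its third-largest value is zero, and builds a gadget on three candidates. It then holds down each of the other $m-3$ candidates with six more collections of voters. For deletion it reduces from a restricted form of Partition, with a cardinality constraint and a lower bound on every number. The hardness of that problem needs a separate argument, which is left as an exercise with a pointer to [7].

**What is new** is a pair of reductions that make all $m$ candidates tie, using only the $m$ rotations of one ranking. This removes the normalization of $\alpha$, the dummy-candidate gadget with its score estimates, and the auxiliary NP-complete problem. For a source instance with $n$ numbers and fixed $\alpha$, the proofs compare as follows.

| | Proof in [1] | This proof |
|---|---|---|
| Score analysis | three exact scores, plus estimates for dummies | one identity for all candidates |
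| Registered voters for adding | $2+12(m-3)$ | $m-1$ |
| Source problem for deleting | restricted Partition | ordinary Partition |
| Voters for deleting | $\Theta(n^2)$ | $\Theta(n)$ |

**Borrowed ideas.** From [1] I keep two ideas: encode the numbers as voters who rank $p$ between two rivals, and protect the other voters from deletion by making them light. The algorithm in Section 4 is also essentially theirs. It is folklore that the rotations of a ranking produce a tie, and [1] uses rotations elsewhere to set up approval scores. Padding numbers by a large constant to fix the size of a solution is standard.

## 3. At least three distinct entries

Both problems are in NP: guess the voters to add or delete, and compute the scores. For hardness we reduce from the following NP-complete problem [8].

> **Partition.** Given positive integers $s_1,\dots,s_n$ with even sum $2K$, is there a set $I\subseteq\{1,\dots,n\}$ with $\sum_{j\in I}s_j=K$?

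Choose $i$ with $\alpha_1>\alpha_i>\alpha_m$. Name the candidates $c_1,\dots,c_m$, let $p=c_i$, and let $\rho$ be the ranking $c_1>\dots>c_m$. The *other rotations* are the $m-1$ rankings
$$c_r>\dots>c_m>c_1>\dots>c_{r-1}\qquad(2\le r\le m).$$

**Lemma.** *Suppose the voters cast $\rho$ with total weight $X$, each other rotation with total weight $T$, and nothing else. Then for every $j$,*
$$\operatorname{score}(c_j)-\operatorname{score}(p)=(X-T)(\alpha_j-\alpha_i).\tag{1}$$
*In particular, $p$ wins if and only if $X=T$.*

*Proof.* Candidate $c_j$ has position $j$ in $\rho$, and takes each remaining position exactly once in the other rotations. So its score is $T(\alpha_1+\dots+\alpha_m)+(X-T)\alpha_j$, which gives (1). If $X>T$, then $c_1$ beats $p$. If $X<T$, then $c_m$ beats $p$. If $X=T$, all candidates tie. ∎

### Adding voters

Register one voter of weight $K$ for each other rotation. Let $W$ consist of $n$ voters with ranking $\rho$ and weights $s_1,\dots,s_n$, and let $k=n$. By the lemma, $p$ wins exactly when the added weights sum to $K$. So WCCAV is NP-hard.

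### Deleting voters

Put $B=(\alpha_1+2)K$, $\;T=nB+K$, and $k=n$. There are two kinds of voters.

- The $2n$ *heavy* voters have ranking $\rho$. Their weights are $B+s_1,\dots,B+s_n$ and $n$ copies of $B$, for a total of $2T$.
- Each other rotation is cast by $T/K$ *light* voters of weight $K$, for a total of $T$ per rotation.

Since $T/K=n(\alpha_1+2)+1$, this election can be built in polynomial time.

Suppose $I$ solves the Partition instance. Delete the voters of weight $B+s_j$ for $j\in I$, together with $n-|I|$ voters of weight $B$. These $n$ voters have total weight $nB+K=T$. Weight $T$ remains on $\rho$, so $p$ wins by the lemma.

Conversely, suppose $p$ wins after deleting $h$ heavy voters and at most $n-h$ light voters. Let $d=\alpha_1-\alpha_i\ge1$. By (1), $c_1$ initially leads $p$ by $dT$. The deleted heavy voters weigh at most $hB+2K$, so their deletion reduces this lead by at most $d(hB+2K)$. Deleting a light voter reduces it by at most $\alpha_1K=B-2K\le d(B-2K)$. If $h<n$, the total reduction is therefore at most
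$$d\bigl(hB+2K+(n-h)(B-2K)\bigr)=d\bigl(nB-2K(n-h-1)\bigr)\le dnB<dT,$$
and $c_1$ still beats $p$.

Hence $h=n$, and no light voter is deleted. By the lemma, the $n$ deleted voters have total weight $2T-T=nB+K$. Subtracting $B$ from each of their weights shows that the $s_j$ occurring among them sum to $K$. So WCCDV is NP-hard.

## 4. At most two distinct entries

Call a voter *optional* if it belongs to $W$ in WCCAV, or to $V$ in WCCDV. Let $N$ be the number of optional voters. Both problems ask us to choose which optional voters take part, with a restriction only on their number: at most $k$ for adding, and at least $N-k$ for deleting.

For each of the $m!$ rankings, fix how many optional voters with that ranking take part. Every ranking gives $p$ either $\alpha_1$ or $\alpha_m$ points per unit of weight.

- If it gives $\alpha_1$, then more weight on that ranking never decreases any margin $\operatorname{score}(p)-\operatorname{score}(c)$. So it is optimal to take its heaviest optional voters.
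- If it gives $\alpha_m$, then more weight never increases any such margin. So it is optimal to take its lightest optional voters.

It therefore suffices to check one election for each permitted choice of counts. There are at most $(N+1)^{m!}$ choices and $m$ is fixed, so both problems are in P. This completes the proof of the theorem. ∎

## References

1. P. Faliszewski, E. Hemaspaandra, and L. A. Hemaspaandra. Weighted electoral control. arXiv:1305.0943, 2013. Journal version: *Journal of Artificial Intelligence Research* 52 (2015), 507–542.
2. N. Russell. *Complexity of Control of Borda Count Elections.* M.S. thesis, Rochester Institute of Technology, 2007.
3. A. Lin. *Solving Hard Problems in Election Systems.* Ph.D. thesis, Rochester Institute of Technology, 2012.
4. E. Hemaspaandra and H. Schnoor. Complexity dichotomies for unweighted scoring rules. arXiv:1604.05264.
5. Z. Fitzsimmons, E. Hemaspaandra, and L. A. Hemaspaandra. Control in the presence of manipulators: Cooperative and competitive cases. arXiv:1308.0544.
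6. R. Bredereck, P. Faliszewski, R. Niedermeier, P. Skowron, and N. Talmon. Mixed integer programming with convex/concave constraints: Fixed-parameter tractability and applications to multicovering and voting. arXiv:1709.02850.
7. P. Faliszewski, E. Hemaspaandra, and L. A. Hemaspaandra. How hard is bribery in elections? *Journal of Artificial Intelligence Research* 35 (2009), 485–532.
8. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum Press, 1972, 85–103. See also M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979, problem SP12.
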